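\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newcommand{\K}{\operatorname{K}}
\newcommand{\sqK}{\operatorname{KK}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
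\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\Gb}{\overline{G}}

\title{On the fundamental groups of the automorphism groups of Cuntz--Krieger algebras and Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fundamental group of the automorphism group is by itself a complete invariant of simple Cuntz--Krieger algebras, and we find its range. More generally, if this group is finitely generated and infinite for a unital UCT Kirchberg algebra, then the $\K$-groups are automatically finitely generated, and the fundamental group and the Euler characteristic determine the algebra. We also determine all unital UCT Kirchberg algebras whose automorphism groups have countable homotopy groups, and decide exactly when two of them have the same homotopy groups. No finiteness is assumed of the $\K$-groups. An example shows that countability cannot be dropped.
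\end{abstract}

\section{Introduction}

The homotopy groups of the endomorphism spaces of stabilized Cuntz--Krieger algebras were computed by J.~Cuntz \cite{Cuntz1984}. For every unital Kirchberg algebra $\A$, M.~Dadarlat \cite{Dadarlat2007} expressed the groups $\pi_n(\Aut(\A))$, $n\ge1$, as $\sqK$-groups, which depend only on the parity of $n$. It is then natural to ask how much of $\A$ they remember. All Kirchberg algebras below are unital and satisfy the Universal Coefficient Theorem (UCT).

T.~Sogabe \cite{Sogabe} proved that, among Kirchberg algebras with finitely generated $\K$-groups, the pair $\pi_1(\Aut(\A)),\pi_2(\Aut(\A))$ is shared by exactly two algebras, namely $\A$ and its reciprocal dual $\widehat{\A}$. K.~Matsumoto and Sogabe deduced in \cite{MS} that the pair is a complete invariant of simple Cuntz--Krieger algebras. In \cite{MS2} they showed that the pair together with the Euler characteristic
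\[
\chi(\A)=\rank(\K_0(\A))-\rank(\K_1(\A))
\]
classifies all Kirchberg algebras with finitely generated $\K$-groups. Complete invariants built from extension groups, and models of the reciprocal duals, are given in \cite{MS2,MS3,MS4}. The homotopical classification theorems just quoted use both homotopy groups, and assume that both algebras under comparison have finitely generated $\K$-groups.

In this paper we address both restrictions. First, one homotopy group is enough in the main theorem of \cite{MS}.

\begin{theorem}[Theorem \ref{thm:CK}]\label{thm:A}
For irreducible non permutation matrices $A,B$ with entries in $\{0,1\}$,
\[
\OA\cong\OB\quad\Longleftrightarrow\quad\pi_1(\Aut(\OA))\cong\pi_1(\Aut(\OB)).
\]
The group $\pi_2(\Aut(\OA))$ determines $\OA$ among simple Cuntz--Krieger algebras if and only if $\det(I-A)=0$.
\end{theorem}

The groups which occur as $\pi_1(\Aut(\OA))$ are listed in Proposition \ref{prop:range}. The next theorem concerns arbitrary Kirchberg algebras, and makes no assumption on their $\K$-groups or on $\pi_2$.

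\begin{theorem}[Theorem \ref{thm:pi1}]\label{thm:B}
Let $\A,\B$ be Kirchberg algebras such that $\pi_1(\Aut(\A))\cong\pi_1(\Aut(\B))$, and suppose that this group is finitely generated and infinite. Then $\A$ and $\B$ have finitely generated $\K$-groups, and $\A\cong\B$ if and only if $\chi(\A)=\chi(\B)$.
\end{theorem}

One would like to have Sogabe's theorem for all Kirchberg algebras. We find its correct form whenever the homotopy groups are countable.

\begin{theorem}[Theorems \ref{thm:countable} and \ref{thm:class}]\label{thm:C}
Let $\A$ be a Kirchberg algebra. The groups $\pi_i(\Aut(\A))$, $i=1,2$, are countable if and only if $\K_0(\A)\oplus\K_1(\A)\cong R^n\oplus F$ for a subring $R\subset\Q$, an integer $n\ge0$ and a finite group $F$. In that case, the Kirchberg algebras $\B$ with $\pi_i(\Aut(\B))\cong\pi_i(\Aut(\A))$, $i=1,2$, are as follows, up to isomorphism.
\begin{enumerate}
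\item If one of the two groups is infinite, there are exactly two such $\B$.
\item If both groups are finite, exactly one such $\B$ has finite $\K$-groups, and the others correspond bijectively to the sets of prime numbers.
\end{enumerate}
\end{theorem}

All the algebras $\B$ are constructed explicitly. In particular we obtain every Kirchberg algebra whose automorphism group has the homotopy groups of a given $\Aut(\OA)$ (Corollary \ref{cor:CKall}). Without countability, (i) is false: in Section \ref{sec:ex} we give continuum many Kirchberg algebras, no two of them stably isomorphic, with $\chi=2$, $\pi_1\cong\R$ and $\pi_2=0$. We do not attempt a classification in the uncountable case.

The proofs have two ingredients. The first is a count of the cyclic summands of each homotopy group. It rests on the classical fact that the cyclic factors of a group $G$ and of $G/\Z u$ interlace (cf.\ \cite[Chapter II]{Mac}), which also underlies \cite{Sogabe} and \cite{MS2}. The second is a structure theorem for countable abelian groups $U$ with $\Ext(U,U)$ countable. It is a variant of J.~Hausen's theorem that a countable torsion free group with $\Ext(U,U)=0$ is free over a subring of $\Q$ (\cite{Hausen}, cf.\ \cite{GS}).

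\section{Preliminary}

A Kirchberg algebra is here a unital, separable, nuclear, purely infinite simple $C^*$-algebra satisfying the UCT. Automorphism groups carry the point-norm topology, and we abbreviate
\[
\Pi_i(\A)=\pi_i(\Aut(\A)).
\]

\subsection{Kirchberg algebras and reciprocality}

By the Kirchberg--Phillips theorem, the triple $(\K_0(\A),[1_\A]_0,\K_1(\A))$ is a complete invariant of Kirchberg algebras. Every triple $(G_0,u,G_1)$ of countable abelian groups with $u\in G_0$ occurs (see \cite[Theorem 8.4.1, Proposition 4.3.3]{RoBook}). We put $w(\A)=0$ if $[1_\A]_0$ has finite order, and $w(\A)=1$ otherwise.

Matrices $A,B$ are always finite, irreducible, not permutations, and have entries in $\{0,1\}$. A Kirchberg algebra is isomorphic to some Cuntz--Krieger algebra $\OA$ if and only if its $\K$-groups are finitely generated, its $\K_1$-group is free and $\chi=0$ (\cite{Ro}, see also \cite[Section 5]{MS}). The group $\K_0(\OA)$ is the cokernel of $I-A^t$, so it is infinite exactly when $\det(I-A)=0$.

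The mapping cone $C_\A$ of the unital map $\bbC\to\A$ fits into an extension
\begin{equation}\label{eq:cone}
0\longrightarrow S\A\longrightarrow C_\A\longrightarrow\bbC\longrightarrow0,
\end{equation}
which is natural for unital $*$-homomorphisms.

\begin{theorem}[{Dadarlat \cite[Corollary 5.10]{Dadarlat2007}}]\label{thm:Dad}
For every Kirchberg algebra $\A$ and $n\ge1$, one has $\Pi_n(\A)\cong\sqK^{n+1}(C_\A,\A)$.
\end{theorem}

Two Kirchberg algebras with finitely generated $\K$-groups are called reciprocal if each is $\sqK$-equivalent to the Spanier--Whitehead $\K$-dual of the mapping cone of the other. We need only the following facts.

\begin{theorem}[{Sogabe \cite[Theorem 1.2, Remark 1.6]{Sogabe}}]\label{thm:Sog}
A Kirchberg algebra $\A$ with finitely generated $\K$-groups has a unique reciprocal algebra $\widehat\A$, and $w(\widehat\A)=1-w(\A)$. A Kirchberg algebra $\B$ with finitely generated $\K$-groups satisfies $\Pi_i(\B)\cong\Pi_i(\A)$, $i=1,2$, if and only if $\B\cong\A$ or $\B\cong\widehat\A$.
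\end{theorem}

\begin{proposition}[{\cite[Proposition 1.5]{Sogabe}}]\label{prop:pointed}
Let $G$ be a finitely generated abelian group and $u,u'\in G$. If $G/\Z u\cong G/\Z u'$, then some automorphism of $G$ sends $u$ to $u'$.
\end{proposition}

\subsection{Abelian groups}

We write $\Hom$ and $\Ext$ for $\Hom_\Z$ and $\Ext^1_\Z$, and $\Z(p^\infty)$ for the Pr\"ufer group. The $p$-primary part of a torsion group $T$ is $T_p$. Subrings of $\Q$ contain $1$, so they are the rings $\Z[P^{-1}]$ for sets $P$ of primes. We use the following standard facts.

\begin{enumerate}
\item[(A1)] If $U'$ is a subgroup of $U$ and $V'$ is a quotient of $V$, then $\Ext(U',V')$ is a quotient of $\Ext(U,V)$.
\item[(A2)] Divisible subgroups and bounded pure subgroups are direct summands. A reduced torsion group with finite socle is finite \cite[\S\S21, 25, 27]{Fuchs}.
\item[(A3)] A group $W$ is called cotorsion if $\Ext(\Q,W)=0$. Every group $\Ext(U,V)$ is cotorsion. So is $\Hom(U,V)$ if $U$ is a torsion group, or if $V$ is divisible or finite \cite[\S\S46, 47, 54]{Fuchs}. Since $\Ext(\Q,\Z)\neq0$, a finitely generated cotorsion group is finite.
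\item[(A4)] If $T$ is a torsion group and $L$ is torsion free, then $\Ext(T,L)\cong\Hom(T,(L\otimes\Q)/L)$.
\item[(A5)] If $V$ is a module over a subring $R\subset\Q$, then $\Hom(R,V)=V$ and $\Ext(R,V)=0$. Indeed, an extension of $R$ by $V$ is again an $R$-module.
\end{enumerate}

Let $U$ be finitely generated and let $q=p^k$, $k\ge1$, be a prime power. We denote by $t_q(U)$ the number of summands $\Z/p^j\Z$ with $j\ge k$ in the primary decomposition of $U$. The rank and the numbers $t_q(U)$ determine $U$. For finitely generated $U,V$, the group $\Hom(U,V)$ has rank $\rank(U)\rank(V)$ and $\Ext(U,V)$ is finite. Checking on cyclic groups gives
\begin{equation}\label{eq:t}
\begin{aligned}
t_q(\Hom(U,V))&=(\rank(U)+t_q(U))\,t_q(V),\\
t_q(\Ext(U,V))&=t_q(U)\,(\rank(V)+t_q(V)).
\end{aligned}
\end{equation}
We use interlacing in the following form.

\begin{lemma}\label{lem:interlace}
Let $G$ be finitely generated, $u\in G$ and $\Gb=G/\Z u$. Then $t_q(G)-t_q(\Gb)\in\{0,1\}$ if $u$ has finite order, and $t_q(\Gb)-t_q(G)\in\{0,1\}$ otherwise.
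\end{lemma}
\begin{proof}
For $q=p^k$, the vector space $p^{k-1}G/p^kG$ over $\Z/p\Z$ has dimension $\rank(G)+t_q(G)$. It maps onto $p^{k-1}\Gb/p^k\Gb$, and the kernel is the image of the cyclic group $\Z u\cap p^{k-1}G$. So the two dimensions differ by $0$ or $1$. Finally, $\rank(G)-\rank(\Gb)$ is $0$ if $u$ has finite order and $1$ otherwise.
\end{proof}

\section{Formulas of $\pi_i(\Aut(\A))$}

For a unital algebra $\A$ we write
\[
G_i=\K_i(\A),\qquad u=[1_\A]_0,\qquad\Gb=G_0/\Z u,\qquad w=w(\A).
\]

\subsection{Arbitrary $\K$-groups}

\begin{lemma}\label{lem:UCT}
For every Kirchberg algebra $\A$,
\begin{align*}
\Pi_1(\A)&\cong G_0^{\,1-w}\oplus\Hom(G_1,G_0)\oplus\Hom(\Gb,G_1)\oplus\Ext(G_1,G_1)\oplus\Ext(\Gb,G_0),\\
\Pi_2(\A)&\cong G_1^{\,1-w}\oplus\Hom(G_1,G_1)\oplus\Hom(\Gb,G_0)\oplus\Ext(G_1,G_0)\oplus\Ext(\Gb,G_1),
\end{align*}
where the first summand is absent if $w=1$. The same expressions give $\sqK^0(C_\A,\A)$ and $\sqK^1(C_\A,\A)$ for any separable unital nuclear UCT algebra $\A$.
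\end{lemma}
\begin{proof}
The extension \eqref{eq:cone} gives an exact sequence
\[
0\to G_1\to\K_0(C_\A)\to\Z\xrightarrow{\ 1\mapsto u\ }G_0\to\K_1(C_\A)\to0.
\]
Hence $\K_0(C_\A)\cong\Z^{1-w}\oplus G_1$ and $\K_1(C_\A)\cong\Gb$. The algebra $C_\A$ satisfies the UCT, and the UCT sequence splits \cite{RS}. Now apply Theorem \ref{thm:Dad}.
\end{proof}

\subsection{Finitely generated $\K$-groups}

In this subsection the $\K$-groups of $\A$ are finitely generated.

\begin{definition}\label{def:type}
The \emph{type} of $\A$ consists of two integers $r,s\ge0$ and a triple $(a_q,b_q,c_q)$ for each prime power $q$. They are defined by $c_q=t_q(G_1)$ and
\[
(r,s,a_q,b_q)=
\begin{cases}
\bigl(\rank(G_0),\ \rank(G_1),\ t_q(G_0),\ t_q(\Gb)\bigr)&\text{if }w=0,\\
\bigl(\rank(G_1),\ \rank(G_0)-1,\ t_q(\Gb),\ t_q(G_0)\bigr)&\text{if }w=1.
\end{cases}
\]
\end{definition}

By Lemma \ref{lem:interlace}, each triple lies in
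\[
\Lambda=\{(a,b,c)\in\Z_{\ge0}^3\mid a-b\in\{0,1\}\}.
\]

\begin{lemma}\label{lem:type}
The type of $\A$ and $w(\A)$ determine $\A$ up to isomorphism.
\end{lemma}
\begin{proof}
They determine $G_0$, $G_1$ and $\Gb$. Apply Proposition \ref{prop:pointed} and the Kirchberg--Phillips theorem.
\end{proof}

\begin{proposition}\label{prop:count}
We have
\[
\rank(\Pi_1(\A))=r(2s+1),\qquad\rank(\Pi_2(\A))=r^2+s(s+1),
\]
and $t_q(\Pi_i(\A))=f_i(a_q,b_q,c_q)$, where
\begin{align*}
f_1(a,b,c)&=(a+c)(b+c)+r(b+c)+s(a+c)+a,\\
f_2(a,b,c)&=(a+c)(b+c)+r(a+c)+s(b+c)+c.
\end{align*}
\end{proposition}
\begin{proof}
Put $x=\rank(G_0)$, $y=\rank(G_1)$, $g=t_q(G_0)$, $h=t_q(\Gb)$ and $c=c_q$. Since $\rank(\Gb)=x-w$, Lemma \ref{lem:UCT} and \eqref{eq:t} give
\begin{align*}
\rank(\Pi_1(\A))&=(1-w)x+yx+(x-w)y,\\
\rank(\Pi_2(\A))&=(1-w)y+y^2+(x-w)x,\\
t_q(\Pi_1(\A))&=(1-w)g+(y+c)g+(x-w+h)c+c(y+c)+h(x+g),\\
t_q(\Pi_2(\A))&=(1-w)c+(y+c)c+(x-w+h)g+c(x+g)+h(y+c).
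\end{align*}
Here $(w,x,y,g,h)$ is either $(0,r,s,a_q,b_q)$ or $(1,s+1,r,b_q,a_q)$. Both substitutions yield the stated formulas.
\end{proof}

The key point is that a single value of $f_i$ usually determines all three variables.

\begin{lemma}\label{lem:inj}
Fix $r,s\ge0$.
\begin{enumerate}
\item The map $(f_1,f_2)$ is injective on $\Lambda$.
\item If $r\ge1$, each of $f_1$ and $f_2$ is injective on $\Lambda$.
\item The map $f_1$ is injective on $\{(a,b,c)\in\Lambda\mid c=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=b+c$, $\delta=a-b\in\{0,1\}$ and $N(k)=k(k+r+s)$. Then $0\le b,c\le k$ and
\begin{equation}\label{eq:f}
f_1=N(k)+\delta(k+s+1)+b,\qquad f_2=N(k)+\delta(k+r)+c.
\end{equation}
Since $N(k+1)-N(k)=2k+r+s+1$, we get
\[
N(k)\le f_1\le N(k+1)-r,\qquad N(k)\le f_2<N(k+1).
\]
So $f_2$ determines $k$, and so does $f_1$ if $r\ge1$.

Suppose that $k$ is known. By \eqref{eq:f}, $\delta$ and $b$ are the quotient and the remainder of $f_1-N(k)$ on division by $k+s+1$. If $r\geq 1$, then likewise $\delta$ and $c$ are the quotient and the remainder of $f_2-N(k)$ on division by $k+r$. This proves (i) and (ii).

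For (iii), we have $f_1(a,b,0)=ab+rb+(s+1)a$. This is strictly increasing along the list $(0,0),(1,0),(1,1),(2,1),(2,2),\dots$ of all possible pairs $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item The ranks of $\Pi_1(\A)$ and $\Pi_2(\A)$ determine $r$ and $s$.
\item Either one of these ranks, together with $\chi(\A)$, determines $r$, $s$ and $w(\A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=r+s$ and $d=r-s$. By Proposition \ref{prop:count},
\[
2\rank(\Pi_i(\A))=m(m+1)+(-1)^i\,d(d-1),\qquad i=1,2.
\]
The two ranks determine $m$ and the set $\{d,1-d\}$. As $d\equiv m\pmod2$, they determine $d$, which proves (i).

We have $\chi=d$ if $w=0$, and $\chi=1-d$ if $w=1$. Thus $d(d-1)=\chi(\chi-1)$, so $\chi$ and one rank determine $m$. Then $w\equiv m+\chi\pmod2$ determines $w$, and hence $d$.
\end{proof}

\begin{remark}\label{rem:hat}
By Lemmas \ref{lem:inj}(i) and \ref{lem:rank}(i), the pair $(\Pi_1(\A),\Pi_2(\A))$ carries exactly the same information as the type. Hence $\widehat\A$ is the algebra with the same type as $\A$ and the opposite value of $w$.
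\end{remark}

\section{$\pi_i(\Aut(\A))$ and finiteness of the $\K$-groups}

\subsection{Groups with countably many self-extensions}

\begin{lemma}\label{lem:unc}
Let $L$ be torsion free and let $T$ be a countably infinite torsion group. Suppose that $pL\ne L$ whenever $T_p\ne0$. Then $\Ext(T,L)$ is uncountable.
\end{lemma}
\begin{proof}
Write $T$ as the union of finite subgroups $T^1\subsetneq T^2\subsetneq\cdots$ and put $E=(L\otimes\Q)/L$. By (A4),
\[
\Ext(T,L)\cong\varprojlim\Hom(T^n,E).
\]
As $E$ is divisible, the connecting maps are surjective, with kernels $\Hom(T^{n+1}/T^n,E)$. These kernels are nonzero, because $E$ has an element of order $p$ whenever $pL\ne L$. So the inverse limit is uncountable.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $U$ be a countable abelian group such that $\Ext(U,U)$ is countable. Then
\[
U\cong D\oplus F\oplus L,
\]
where $D$ is a divisible torsion group, $F$ is finite, and $L$ is a free module over a subring $R\subset\Q$. If $L\ne0$ and $R=\Z$, then $D=0$.
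\end{proposition}
\begin{proof}
Write the torsion subgroup of $U$ as $D\oplus F$, with $D$ divisible and $F$ reduced. If $F_p\ne0$, then $pF_p\ne F_p$, and hence $pU\ne U$ since $F_p$ is pure in $U$. Let $\bigoplus_{j\in J}\Z/p_j\Z$ be the socle of $F$. By (A1) the group
\[
\Ext\Bigl(\bigoplus_{j\in J}\Z/p_j\Z,\ U\Bigr)\cong\prod_{j\in J}U/p_jU
\]
is countable. All its factors are nonzero, so $J$ is finite. By (A2), $F$ is finite and $U\cong D\oplus F\oplus L$ with $L$ torsion free.

Let $R$ be obtained from $\Z$ by inverting all primes $p$ with $pL=L$. Then $L$ is an $R$-module. Take an $R$-submodule $L'\subset L$ of finite rank $n$ and a free submodule $R^n\subset L'$, and put $T=L'/R^n$. In the exact sequence
\[
\Hom(R^n,L)\longrightarrow\Ext(T,L)\longrightarrow\Ext(L',L)
\]
the outer groups are countable by (A5) and (A1). Hence $\Ext(T,L)$ is countable. Since $T$ is a torsion $R$-module, $T_p\ne0$ implies that $p$ is not invertible in $R$, that is, $pL\ne L$. By Lemma \ref{lem:unc}, $T$ is finite. Thus $L'$ is finitely generated over $R$.

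Now write $L$ as an increasing union of pure submodules $0=L^0\subset L^1\subset\cdots$ of finite rank. Each $L^{j+1}/L^j$ is finitely generated and torsion free over the principal ideal domain $R$, hence free. Therefore $L$ is free.

Finally, if $D_p\ne0$, then $\Ext(\Z(p^\infty),L)$ is countable by (A1), so $pL=L$ by Lemma \ref{lem:unc}. This gives the last assertion.
\end{proof}

\subsection{Countability and finite generation}

Apply $\sqK^*(-,\A)$ to \eqref{eq:cone}. The groups $\sqK^*(\bbC,\A)=\K_*(\A)$ are countable, so the six term exact sequence and Theorem \ref{thm:Dad} show that
\begin{equation}\label{eq:ctble}
\Pi_n(\A)\text{ is countable}\quad\Longleftrightarrow\quad\sqK^n(\A,\A)\text{ is countable}.
\end{equation}

\begin{theorem}\label{thm:countable}
For a Kirchberg algebra $\A$ the following are equivalent.
\begin{enumerate}
\item $\Pi_1(\A)$ and $\Pi_2(\A)$ are countable.
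\item $\K_0(\A)\oplus\K_1(\A)\cong R^n\oplus F$ for a subring $R\subset\Q$, an integer $n\ge0$ and a finite group $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $U=G_0\oplus G_1$. By \eqref{eq:ctble} and the UCT, (i) holds if and only if $\Hom(U,U)$ and $\Ext(U,U)$ are countable.

Assume this, and decompose $U$ as in Proposition \ref{prop:structure}. The group $\Z(p^\infty)$ has uncountably many endomorphisms, and so has a free $R$-module of infinite rank. Hence $D=0$ and $L$ has finite rank.

Conversely, let $U=R^n\oplus F$. A homomorphism $R\to U$ is a pair consisting of a map $R\to R^n$ and a map $R/|F|R\to F$. It follows that $\Hom(U,U)$ is countable. We have $\Ext(R,R)=0$ by (A5) and $\Ext(R,F)=0$ by (A2). So $\Ext(U,U)\cong\Ext(F,U)$, which is countable.
\end{proof}

\begin{proposition}\label{prop:fg}
If $\Pi_1(\A)$ is finitely generated and infinite, then $\K_0(\A)$ and $\K_1(\A)$ are finitely generated.
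\end{proposition}
\begin{proof}
All five summands of $\Pi_1(\A)$ in Lemma \ref{lem:UCT} are finitely generated. By (A3), every cotorsion summand of $\Pi_1(\A)$ is finite. This applies in particular to the two $\Ext$ groups.

Suppose that $w=0$. Then $G_0$ is a summand, so it is finitely generated. If $G_0$ were finite, then $\Hom(G_1,G_0)$ and $\Hom(\Gb,G_1)$ would be cotorsion, and $\Pi_1(\A)$ would be finite. So $G_0$ is infinite, and $\Gb$ has a direct summand $\Z$. Then $G_1$ is a summand of $\Hom(\Gb,G_1)$, and is finitely generated.

Suppose that $w=1$. By \eqref{eq:ctble}, $\sqK^1(\A,\A)$ is countable. By the UCT, so are $\Ext(G_0,G_0)$ and $\Ext(G_1,G_1)$. Proposition \ref{prop:structure} gives
\[
G_i=D_i\oplus F_i\oplus L_i,\qquad i=0,1,
\]
with $L_i$ free over a subring $R_i\subset\Q$. We have $L_0\ne0$ because $w=1$. By (A3), $\Pi_1(\A)$ is the direct sum of a cotorsion group and the torsion free group
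\[
\Hom(L_1,L_0)\oplus\Hom(\Gb,L_1).
\]
So the latter is a nonzero free abelian group of finite rank. In particular $L_1\ne0$.

We claim that $R_0=R_1=\Z$. No prime acts invertibly on a nonzero free abelian group. If $\Hom(L_1,L_0)\ne0$, the claim follows because this group is a module over both $R_0$ and $R_1$. Otherwise the $R_1$-module $\Hom(\Gb,L_1)$ is nonzero, so $R_1=\Z$. There is then a nonzero homomorphism from $G_0$, hence from $L_0$, to the free abelian group $L_1$. Its image is not $p$-divisible for any $p$, so $R_0=\Z$.

Thus $L_0$ and $L_1$ are nonzero free abelian groups. They have finite rank because $\Hom(L_1,L_0)$ is finitely generated. By Proposition \ref{prop:structure}, $D_0=D_1=0$.
\end{proof}

\section{The invariant $\pi_1(\Aut(\A))$}

\subsection{Main theorems}

\begin{theorem}\label{thm:CK}
Let $A,B$ be irreducible non permutation matrices with entries in $\{0,1\}$, and consider the following conditions.
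\begin{enumerate}
\item $\OA\cong\OB$.
\item $\pi_1(\Aut(\OA))\cong\pi_1(\Aut(\OB))$.
\item $\pi_2(\Aut(\OA))\cong\pi_2(\Aut(\OB))$.
\end{enumerate}
Then \textup{(i)} and \textup{(ii)} are equivalent. If $\det(I-A)=0$, all three are equivalent. If $\det(I-A)\ne0$, infinitely many pairwise non-isomorphic algebras $\OB$ satisfy \textup{(iii)}.
\end{theorem}
\begin{proof}
Clearly (i) implies the other two. Both algebras have $\chi=0$ and $c_q=0$ for all $q$. Under (ii) or (iii), they have the same $r,s,w$ by Lemma \ref{lem:rank}(ii).

Under (ii), their types agree by Proposition \ref{prop:count} and Lemma \ref{lem:inj}(iii). If $\det(I-A)=0$, then $r=\rank(\K_0(\OA))\ge1$, so under (iii) their types agree by Lemma \ref{lem:inj}(ii). In both cases Lemma \ref{lem:type} gives (i).

Let $\det(I-A)\ne0$, so that $r=s=w=0$. For each prime $p$ not dividing $|\K_0(\OA)|$, take $\OB$ with invariant
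\[
(\K_0(\OA)\oplus\Z/p\Z,\ ([1_{\OA}]_0,1),\ 0).
\]
Its type differs from that of $\OA$ only at $q=p$, where $(0,0,0)$ is replaced by $(1,0,0)$. Since $f_2$ vanishes on both triples, (iii) holds.
\end{proof}

\begin{theorem}\label{thm:pi1}
Let $\Gamma$ be a finitely generated abelian group of rank $\rho\ge1$.
\begin{enumerate}
\item Every Kirchberg algebra $\A$ with $\pi_1(\Aut(\A))\cong\Gamma$ has finitely generated $\K$-groups.
\item Two such algebras $\A,\B$ are isomorphic if and only if $\chi(\A)=\chi(\B)$.
\item The number of isomorphism classes of such algebras is at most twice the number of positive odd divisors of $\rho$. Equality holds for $\Gamma=\Z^\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (i) is Proposition \ref{prop:fg}. We have $r(2s+1)=\rho$, so $r\ge1$. By Proposition \ref{prop:count} and Lemmas \ref{lem:inj}(ii) and \ref{lem:type}, the algebra $\A$ is determined by $\Gamma$ and $(r,s,w)$. Now (ii) follows from Lemma \ref{lem:rank}(ii). The bound in (iii) is the number of triples $(r,s,w)$ with $r(2s+1)=\rho$.

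If $r(2s+1)=\rho$, then the algebras with invariants
\[
(\Z^r,0,\Z^s)\qquad\text{and}\qquad(\Z^{s+1},(1,0,\dots,0),\Z^r)
\]
realize $(r,s,0)$ and $(r,s,1)$, and both have $\Pi_1\cong\Z^\rho$. This gives equality.
\end{proof}

In particular, if $\rho$ is a power of $2$, then $\pi_1(\Aut(\A))$ alone determines $\A$ up to reciprocality among all Kirchberg algebras.

\subsection{The range of $\pi_1(\Aut(\OA))$}

Put $\theta(j)=\lfloor j^2/4\rfloor$ for $j\ge1$. The sequence $\theta(j)=0,1,2,4,6,9,12,\dots$ is strictly increasing.

\begin{proposition}\label{prop:range}
A finitely generated abelian group $\Gamma$ is isomorphic to $\pi_1(\Aut(\OA))$ for some $A$ if and only if there is an integer $m\ge0$ such that $\rank(\Gamma)=m(m+1)/2$ and $t_q(\Gamma)+\theta(m+1)$ is a value of $\theta$ for every prime power $q$.
\end{proposition}
\begin{proof}
The Cuntz--Krieger algebras are the algebras with all $c_q=0$ and with either $w=0$, $r=s$ or $w=1$, $r=s+1$. Put $m=r+s$. Then $r(2s+1)=m(m+1)/2$ and $r(s+1)=\theta(m+1)$. By Proposition \ref{prop:count},
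\begin{equation}\label{eq:theta}
t_q(\Pi_1(\OA))+\theta(m+1)=(a_q+r)(b_q+s+1)=\theta(m+1+a_q+b_q),
\end{equation}
where the last equality holds because the two factors differ by at most $1$. This proves necessity.

Conversely, define $e_q\ge0$ by $t_q(\Gamma)+\theta(m+1)=\theta(m+1+e_q)$. Almost all $e_q$ vanish, and $e_{p^k}$ is non-increasing in $k$. Fix a prime $p$ and put
\[
\lambda_i=\#\{k\mid e_{p^k}\ge2i-1\},\qquad\mu_i=\#\{k\mid e_{p^k}\ge2i\}.
\]
Then $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Choose $l\geq1$ with $\lambda_{l+1}=0$, and let
\[
U_p=\bigoplus_{i=1}^l\Z/p^{\lambda_i}\Z,\qquad V_p=\bigoplus_{i=1}^l\Z/p^{\mu_i}\Z.
\]
For powers $q$ of $p$ we have $t_q(U_p)=\lceil e_q/2\rceil$ and $t_q(V_p)=\lfloor e_q/2\rfloor$.

Let $g_i$ be the standard generators of $U_p$. Put $v_1=g_1$ and $v_{i+1}=g_{i+1}+p^{\mu_i-\lambda_{i+1}}v_i$. In these generators $U_p$ has the defining relations
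\[
p^{\lambda_1}v_1=0,\qquad p^{\lambda_{i+1}}v_{i+1}=p^{\mu_i}v_i\quad(1\le i<l).
\]
By descending induction on $i$, these relations together with $p^{\mu_l}v_l=0$ are equivalent to $p^{\mu_i}v_i=0$ for all $i$. So $u_p=p^{\mu_l}v_l$ satisfies $U_p/\Z u_p\cong V_p$.

Put $r=\lceil m/2\rceil$ and $s=\lfloor m/2\rfloor$, and let $\A$ have the invariant
\[
\Bigl(\Z^r\oplus\bigoplus_pU_p,\ (0,(u_p)_p),\ \Z^s\Bigr).
\]
Its type satisfies $a_q+b_q=e_q$ and $c_q=0$. If $m$ is even, $\A$ is a Cuntz--Krieger algebra. If $m$ is odd, $\widehat\A$ is one by Remark \ref{rem:hat}. In either case \eqref{eq:theta} shows that $\Pi_1\cong\Gamma$.
\end{proof}

\section{$\pi_i(\Aut(\A))$ and reciprocality without finite generation}

\subsection{Decomposition along a set of primes}

For Kirchberg algebras $\E_1,\E_2$, let $\E_1\boxplus\E_2$ be the Kirchberg algebra with the same $\K$-groups and unit class as $\E_1\oplus\E_2$. For a set $P$ of primes, let $M_P=\bigotimes_{p\in P}M_{p^\infty}$ be the UHF algebra with $\K_0(M_P)=\Z[P^{-1}]$, where $M_\emptyset=\bbC$.

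\begin{lemma}\label{lem:sum}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item Suppose that $\K_0(\E_2)\oplus\K_1(\E_2)$ has finite order $n$, and that $n$ acts invertibly on $\K_*(\E_1)$. Then $\Pi_i(\E_1\boxplus\E_2)\cong\Pi_i(\E_1)\oplus\Pi_i(\E_2)$.
\item If $\A$ has finitely generated $\K$-groups, then $\Pi_i(\A\otimes M_P)\cong\Pi_i(\A)\otimes\Z[P^{-1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following consequence of \eqref{eq:cone} and the five lemma. If a unital $*$-homomorphism $\D\to\D'$ induces an isomorphism $\sqK^*(\D',\E)\to\sqK^*(\D,\E)$, then $\sqK^*(C_{\D'},\E)\cong\sqK^*(C_\D,\E)$.

(i) Every $\Hom$ or $\Ext$ group between $\K_*(\E_1)$ and $\K_*(\E_2)$, in either direction, vanishes, since $n$ acts on it both as zero and invertibly. So $\sqK^*(\E_1,\E_2)=\sqK^*(\E_2,\E_1)=0$. Put $\D=\E_1\oplus\E_2$. The observation above applies to the projection $\D\to\E_j$ with $\E=\E_j$, and gives
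\[
\sqK^*(C_\D,\D)=\bigoplus_{j=1,2}\sqK^*(C_\D,\E_j)\cong\bigoplus_{j=1,2}\sqK^*(C_{\E_j},\E_j).
\]
By Lemma \ref{lem:UCT}, the left hand side gives the groups $\Pi_i(\E_1\boxplus\E_2)$.

(ii) Put $R=\Z[P^{-1}]$ and $\E=\A\otimes M_P$. Let $U$ be finitely generated and let $V$ be an $R$-module. The map $U\to U\otimes R$ induces isomorphisms on $\Hom(-,V)$ and $\Ext(-,V)$. Indeed, for $U=\Z$ this is (A5). For $U=\Z/p^k\Z$, all the groups vanish if $p\in P$, and $U\otimes R=U$ if $p\notin P$. By the UCT, the observation above therefore applies to $\A\to\E$, and
\[
\sqK^*(C_\E,\E)\cong\sqK^*(C_\A,\A\otimes M_P)\cong\sqK^*(C_\A,\A)\otimes R.
\]
The last isomorphism follows from the split UCT, because $\Hom(U,-)$ and $\Ext(U,-)$ commute with $-\otimes R$ for finitely generated $U$.
\end{proof}

\begin{definition}
A \emph{$P$-pair} is a pair $(\A_1,\A_2)$ of Kirchberg algebras with the following properties.
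\begin{enumerate}
\item $\A_1$ has finitely generated $\K$-groups, and its type satisfies $a_q=b_q=c_q=0$ for all powers $q$ of primes in $P$.
\item $\A_2$ has finite $\K$-groups, whose orders involve only primes in $P$.
\end{enumerate}
For a $P$-pair we put
\[
[\A_1,\A_2]_P=(\A_1\otimes M_P)\boxplus\A_2.
\]
\end{definition}

If $(\A_1,\A_2)$ is a $P$-pair, then so is $(\widehat{\A_1},\A_2)$ by Remark \ref{rem:hat}. Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:pair}
\Pi_i([\A_1,\A_2]_P)\cong\bigl(\Pi_i(\A_1)\otimes\Z[P^{-1}]\bigr)\oplus\Pi_i(\A_2).
\end{equation}
Since $f_i(0,0,0)=0$, Proposition \ref{prop:count} shows that $\Pi_i(\A_1)$ has no $p$-torsion for $p\in P$. It also shows that $\Pi_i(\A_2)$ is finite, of order involving only primes in $P$.

\begin{lemma}\label{lem:decomp}
If $\Pi_1(\A)$ and $\Pi_2(\A)$ are countable, then $\A\cong[\A_1,\A_2]_P$ for some set $P$ of primes and some $P$-pair $(\A_1,\A_2)$.
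\end{lemma}
\begin{proof}
Let $R=\Z[P^{-1}]$ be as in Theorem \ref{thm:countable}. Modulo its finite torsion subgroup, $G_i$ is a direct summand of $R^n$, hence a free $R$-module. By (A2) we can write
\[
G_0=R^x\oplus F_0'\oplus F_0'',\qquad G_1=R^y\oplus F_1'\oplus F_1'',\qquad u=(v,u',u''),
\]
where $F_i''$ is the part of the torsion subgroup at the primes in $P$ and $F_i'$ is the rest. After an automorphism of $R^x$, either $v=0$, or $v=(k,0,\dots,0)$ for a positive integer $k$ without prime factors in $P$.

Let $\A_1$ and $\A_2$ have the invariants
\[
(\Z^x\oplus F_0',\ (v,u'),\ \Z^y\oplus F_1')\qquad\text{and}\qquad(F_0'',u'',F_1'').
\]
The torsion subgroup of $(\Z^x\oplus F_0')/\Z(v,u')$ is a quotient of $F_0'$ if $v=0$, and has order $k|F_0'|$ otherwise. So $(\A_1,\A_2)$ is a $P$-pair. The algebra $[\A_1,\A_2]_P$ has the same invariant as $\A$.
\end{proof}

\subsection{Classification}

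Let $\F$ be a Kirchberg algebra with finite $\K$-groups, and let $P$ be any set of primes. Primary decomposition gives a unique splitting $\F\cong\F'\boxplus\F''$ in which the $\K$-groups of $\F''$ involve only primes in $P$, and those of $\F'$ only primes outside $P$. We define
\[
\F^{(P)}=[\widehat{\F'},\F'']_P=(\widehat{\F'}\otimes M_P)\boxplus\F''.
\]
Thus the reciprocal dual is taken only at the primes outside $P$. Note that $\F^{(\emptyset)}\cong\widehat\F$.

\begin{theorem}\label{thm:class}
Let $\A$ be a Kirchberg algebra with $\Pi_1(\A)$ and $\Pi_2(\A)$ countable, and write $\A\cong[\A_1,\A_2]_P$. The following is a complete list, without repetitions, of the Kirchberg algebras $\B$ with $\Pi_i(\B)\cong\Pi_i(\A)$ for $i=1,2$.
\begin{enumerate}
\item If $\Pi_1(\A)\oplus\Pi_2(\A)$ is infinite: the two algebras $\A$ and $[\widehat{\A_1},\A_2]_P$.
\item If $\Pi_1(\A)\oplus\Pi_2(\A)$ is finite: one algebra $\F$ with finite $\K$-groups, and the algebras $\F^{(Q)}$ for all sets $Q$ of primes.
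\end{enumerate}
\end{theorem}
\begin{proof}
Any such $\B$ has countable homotopy groups, so $\B\cong[\B_1,\B_2]_Q$ for some $Q$-pair by Lemma \ref{lem:decomp}. We will use that two algebras with finite $\K$-groups and the same $\Pi_1,\Pi_2$ are isomorphic. This follows from Theorem \ref{thm:Sog}, since both have $w=0$.

(i) By \eqref{eq:pair}, the quotient of $\Pi_1(\A)\oplus\Pi_2(\A)$ by its torsion subgroup is a nonzero free module over both $\Z[P^{-1}]$ and $\Z[Q^{-1}]$. Hence $P=Q$. Taking the torsion at the primes in $P$ in \eqref{eq:pair}, and the quotient by it, we get
\[
\Pi_i(\B_2)\cong\Pi_i(\A_2),\qquad\Pi_i(\B_1)\otimes\Z[P^{-1}]\cong\Pi_i(\A_1)\otimes\Z[P^{-1}].
\]
The first isomorphism gives $\B_2\cong\A_2$. The finitely generated groups $\Pi_i(\B_1)$ and $\Pi_i(\A_1)$ have no torsion at the primes in $P$, so tensoring with $\Z[P^{-1}]$ preserves their ranks and torsion subgroups. Hence $\Pi_i(\B_1)\cong\Pi_i(\A_1)$. By Theorem \ref{thm:Sog}, $\B_1\cong\A_1$ or $\B_1\cong\widehat{\A_1}$.

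Conversely, $[\widehat{\A_1},\A_2]_P$ has the required homotopy groups by \eqref{eq:pair}. It is not isomorphic to $\A$, because
\[
w([\widehat{\A_1},\A_2]_P)=w(\widehat{\A_1})\ne w(\A_1)=w(\A).
\]

(ii) Let $\F$ be any algebra with finite $\K$-groups, split as $\F'\boxplus\F''$ along a set $Q$. The group $\Pi_i(\widehat{\F'})\cong\Pi_i(\F')$ is finite without torsion at the primes in $Q$. So \eqref{eq:pair} and Lemma \ref{lem:sum}(i) give
\begin{equation}\label{eq:FQ}
\Pi_i(\F^{(Q)})\cong\Pi_i(\F')\oplus\Pi_i(\F'')\cong\Pi_i(\F).
\end{equation}
The algebra $\widehat{\F'}$ has $r=s=0$ and $w=1$. Therefore $\K_0(\F^{(Q)})$ modulo torsion is $\Z[Q^{-1}]$. Hence $\F$ and the algebras $\F^{(Q)}$ are pairwise non-isomorphic.

Now suppose that $\B=[\B_1,\B_2]_Q$ has finite homotopy groups. By \eqref{eq:pair} and Proposition \ref{prop:count}, the algebra $\B_1$ has $r=s=0$. If $w(\B_1)=0$, then $\B$ has finite $\K$-groups. If $w(\B_1)=1$, then $\widehat{\B_1}$ has finite $\K$-groups involving only primes outside $Q$, and $\B=\F^{(Q)}$ for $\F=\widehat{\B_1}\boxplus\B_2$.

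So every $\B$ in question, including $\A$ itself, is $\F$ or $\F^{(Q)}$ for some $\F$ with finite $\K$-groups. By \eqref{eq:FQ}, this $\F$ has the homotopy groups of $\A$, so it is independent of $\B$.
\end{proof}

\begin{corollary}\label{cor:CKall}
Let $\B$ be any Kirchberg algebra. Then $\pi_i(\Aut(\B))\cong\pi_i(\Aut(\OA))$ for $i=1,2$ if and only if one of the following holds.
\begin{enumerate}
\item $\B\cong\OA$ or $\B\cong\widehat{\OA}$.
\item $\det(I-A)\ne0$ and $\B\cong(\OA)^{(P)}$ for a nonempty set $P$ of primes.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\det(I-A)=0$, then $r\geq1$, and Theorem \ref{thm:class}(i) applies to $\OA\cong[\OA,\cO_2]_\emptyset$. Otherwise Theorem \ref{thm:class}(ii) applies with $\F=\OA$.
\end{proof}

\begin{remark}
Take $\OA=\cO_2$, whose reciprocal dual is $\cO_\infty$. The corollary says that $\Pi_1(\B)=\Pi_2(\B)=0$ exactly for $\B\cong\cO_2$ and $\B\cong\cO_\infty\otimes M_P$. These algebras are strongly self-absorbing \cite{TW}, and strongly self-absorbing algebras have contractible automorphism groups \cite[Theorem 2.3]{DP}. So for a Kirchberg algebra $\B$, the vanishing of $\Pi_1(\B)$ and $\Pi_2(\B)$, strong self-absorption, and contractibility of $\Aut(\B)$ are all equivalent. This special case should be compared with the characterizations of strongly self-absorbing Kirchberg algebras by Dadarlat and R{\o}rdam \cite{DR}, and we claim no priority for it.
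\end{remark}

\section{Examples}\label{sec:ex}

\noindent
{\bf 1.} Recovering $\OA$ from $\pi_1$:
Let $\Gamma=\Z\oplus(\Z/2\Z)^3$. In Proposition \ref{prop:range} we have $m=1$, so $r=1$, $s=0$ and $w=1$. Since $t_2(\Gamma)+\theta(2)=4=\theta(4)$, formula \eqref{eq:theta} gives $a_2=b_2=1$. All the other $a_q,b_q$ vanish. Hence the only simple Cuntz--Krieger algebra with $\Pi_1\cong\Gamma$ has
\[
(\K_0(\OA),[1_{\OA}]_0)\cong(\Z\oplus\Z/2\Z,(1,0)).
\]
The groups $\Z^2$ and $(\Z/2\Z)^3$ do not occur as $\Pi_1(\OA)$.

\medskip
\noindent
{\bf 2.} Cuntz algebras:
We have $\Pi_1(\cO_{n+1})\cong\Z/n\Z$ and $\Pi_2(\cO_{n+1})=0$. For a set $P$ of primes, write $n=n'n''$, where $n''$ collects the prime factors in $P$. The algebra $(\cO_{n+1})^{(P)}$ has the invariant
\[
(\Z[P^{-1}]\oplus\Z/n''\Z,\ (n',1),\ 0).
\]
Together with $\cO_{n+1}$, these are all the Kirchberg algebras with $\Pi_1\cong\Z/n\Z$ and $\Pi_2=0$. For $P=\emptyset$ we get Sogabe's example $M_n(\cO_\infty)$ \cite{Sogabe}.

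\medskip
\noindent
{\bf 3.} The hypotheses of Theorems \ref{thm:A} and \ref{thm:B}:
Irreducibility is needed in Theorem \ref{thm:A}. Indeed, $\Aut(\cO_3\oplus\cO_4)=\Aut(\cO_3)\times\Aut(\cO_4)$ has $\pi_1\cong\Z/6\Z$ and $\pi_2=0$, as does $\Aut(\cO_7)$.

In Theorem \ref{thm:B} the group must be assumed infinite. By Lemma \ref{lem:UCT}, the algebra with invariant $(0,0,\Z/n\Z)$, $n\ge2$, has $\chi=0$ and $\Pi_1\cong\Z/n\Z$, but it is not isomorphic to $\cO_{n+1}$. Example 2 shows that finite generation of the $\K$-groups can also fail when $\Pi_1$ is finite. The condition on $\chi$ is needed by Theorem \ref{thm:pi1}(iii).

\medskip
\noindent
{\bf 4.} Uncountable homotopy groups:
We use the classical pure subgroups of rank two of the $p$-adic integers $\Z_p$. Let $V\subset\Q_p$ be a two-dimensional $\Q$-subspace containing $1$. Put $G_V=V\cap\Z_p$, and let $\A_V$ have the invariant $(G_V,1,0)$. Then $w(\A_V)=1$ and $\chi(\A_V)=2$.

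We have $G_V=\Z+pG_V$, and $\ell G_V=G_V$ for all primes $\ell\ne p$. So $G_V/\Z$ is divisible, and
\[
G_V/\Z\cong T\oplus\Q,\qquad T=(\Q\cap\Z_p)/\Z,\qquad T_p=0.
\]
Since $\Z_p$ has no nonzero divisible subgroup, $\Hom(G_V/\Z,G_V)=0$. Since $V/G_V\cong\Z(p^\infty)$, (A4) gives $\Ext(T,G_V)=0$ and $\Ext(\Q/\Z,G_V)\cong\Z_p$. The exact sequence
\[
G_V\longrightarrow\Ext(\Q/\Z,G_V)\longrightarrow\Ext(\Q,G_V)\longrightarrow0
\]
shows that the $\Q$-vector space $\Ext(\Q,G_V)$ has the cardinality of the continuum. By Lemma \ref{lem:UCT},
\[
\pi_1(\Aut(\A_V))\cong\R,\qquad\pi_2(\Aut(\A_V))=0
\]
as abstract groups, for every $V$.

We have $p^nG_V=G_V\cap p^n\Z_p$, so any isomorphism $\varphi:G_V\to G_{V'}$ is $p$-adically continuous. As $\Z$ is dense in $G_V$, the map $\varphi$ is multiplication by $\varphi(1)\in V'$, and $V=\varphi(1)^{-1}V'$. Thus each isomorphism class of groups $G_V$ comes from only countably many $V$. There are continuum many $V$, because they are countable and cover $\Q_p$. Hence the algebras $\A_V$ fall into continuum many stable isomorphism classes, and Theorem \ref{thm:C}(i) fails without countability.

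\end{document}
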